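\documentclass{amsart}

\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\def\R{{\bf R}}

\begin{document}
\parindent0 in
\parskip 1 em
\title{A short proof of the DDVV inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Consider a submanifold $M^n$ of a space form $N^{n+m}(c)$, with mean curvature vector $H$. Write $R$ and $R^\perp$ for the curvature tensors of its tangent and normal bundles. In orthonormal frames $\{e_i\}$ and $\{\xi_r\}$ of these bundles, the two normalized scalar curvatures are
\begin{align*}
&\rho=\frac{2}{n(n-1)}\sum_{i<j}R(e_i,e_j,e_j,e_i),\\
&\rho^\perp=\frac{2}{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle^2\Big)^{\frac12}.
\end{align*}
The following statement, now a theorem, was proposed by De Smet, Dillen, Verstraelen and Vrancken~\cite{ddvv}.

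\begin{conj}[DDVV]\label{geo}
At every point of $M$ we have $\rho+\rho^\perp\leq|H|^2+c$.
\end{conj}

This is a question about matrices~\cite{dfv}. Let $\|A\|^2$ denote the sum of the squares of the entries of $A$, and let $[A,B]=AB-BA$. For a tuple $(A_1,\dots,A_m)$ of real symmetric $n\times n$ matrices, put
\[
S=\sum_{r}\|A_r\|^2,\qquad F=\sum_{r,s}\|[A_r,A_s]\|^2=2\sum_{r<s}\|[A_r,A_s]\|^2 .
\]
When the $A_r$ are the traceless parts of the shape operators, the Gauss and Ricci equations give $S=n(n-1)(|H|^2+c-\rho)$ and $\sqrt F=n(n-1)\rho^\perp$. So Conjecture~\ref{geo} follows from the inequality $F\leq S^2$, which is called $P(n,m)$ in~\cite{cl}.

The case $P(n,2)$ goes back to~\cite{cdk}. The main theorem of Choi and Lu~\cite{cl} is $P(3,m)$, which they reduce to $P(3,4)$ and then verify by a long computation. Lu~\cite{lu2} proved $P(n,3)$. The general case is due independently to Lu~\cite{lu} and to Ge and Tang~\cite{gt}; see the survey~\cite{survey}.

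The two general proofs share a pattern. First, a case analysis of the eigenvalue gaps of a unit symmetric matrix gives a scalar inequality (\cite[Lemma 1]{lu}, \cite[Lemmas 2.1 and 2.2]{gt}). Next, this is converted into a bound for the commutators of one matrix with an orthogonal family (\cite[Lemma 2]{lu}, \cite[Lemma 2.3]{gt}). Finally, that bound is applied in an extremal argument or a continuity argument. Lu's bound is studied further in~\cite{lw,ly}, and it is also the input to the recent derivation of the inequality in~\cite[Appendix A]{lz}.

In this paper we give a new proof of the theorem of Choi and Lu that needs no such preparatory bound. We take an extremal tuple, diagonalize one of its matrices, and subtract two of the Lagrange equations. The size of the matrices plays no role, so we state the result for every $n$.

\begin{theorem}\label{main}
Let $n,m\geq2$, and let $A_1,\dots,A_m$ be real symmetric $n\times n$ matrices. Then
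\begin{equation}\label{ineq}
\Big(\sum_{r=1}^m\|A_r\|^2\Big)^2\geq2\sum_{r<s}\|[A_r,A_s]\|^2 .
\end{equation}
In particular, $P(3,m)$ holds for all $m\geq 2$.
\end{theorem}

Section~\ref{inv} recalls the usual normalization, and Section~\ref{pf} contains the proof. The only outside facts used are the spectral theorem and the existence of a maximum on a sphere. In Section~\ref{eq} we read off the known equality cases from the same computation.

{\bf Acknowledgment.} The invariance used below is from~\cite{cl}. The closest earlier argument is Lu's~\cite{lu2,lu}. From it we take the idea of working at an extremal tuple whose longest matrix is diagonal, and our estimate~\eqref{one} is a form of a step in the proof of~\cite[Lemma 2]{lu}. Comparing an eigenvector equation at the largest and smallest coordinates is a familiar device in spectral graph theory, where it gives bounds of Anderson--Morley type~\cite{am,db}. What appears to be new is the use of this device on the Lagrange equations themselves. Lu uses only the equation obtained by rescaling a matrix, whereas we use those obtained by moving its two extreme eigenvalues.

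\section{Invariance}\label{inv}

An element $(p,q)$ of $G=O(n)\times O(m)$ acts on tuples by
\[
A_r\mapsto\sum_s q_{rs}\,pA_sp^{T}.
\]
This action preserves $S$ and $F$. Indeed, conjugation by $p$ preserves norms and commutators, while $q$ transforms the arrays $(A_r)$ and $([A_r,A_s])$ by the orthogonal matrices $q$ and $q\otimes q$.

By a {\it unit combination} of a tuple we mean a matrix $\sum_r u_rA_r$, where $u\in\R^m$ is a unit vector.

\begin{prop}\label{norm}
After applying an element of $G$, we may assume that
\begin{enumerate}
\item no unit combination has larger norm than $A_1$;
\item $A_1={\rm diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\geq\dots\geq\lambda_n$.
\end{enumerate}
\end{prop}

{\bf Proof.} Take any unit combination $\sum_r u_rA_r$ of largest norm. Let $q$ have first row $u$, and let $p$ diagonalize this combination with decreasing eigenvalues. \qed

\section{Proof of $P(n,m)$}\label{pf}

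Let $\kappa>0$ be the maximum of $F$ on the sphere $S=1$. By homogeneity $F\leq\kappa S^2$ for all tuples, and we have to show that $\kappa\leq1$. Fix a tuple with $S=1$ and $F=\kappa$, normalized as in Proposition~\ref{norm}. For $i\neq j$ put
\[
w_{ij}=2\sum_{s\geq2}(A_s)_{ij}^2 .
\]
Discarding the diagonal entries of $A_2,\dots,A_m$ gives
\begin{equation}\label{all}
\sum_{i<j}w_{ij}\leq1-\|A_1\|^2 .
\end{equation}
Choose a unit vector $u$ parallel to $((A_1)_{1n},\dots,(A_m)_{1n})$, and let $B=\sum_r u_rA_r$. Since $(A_1)_{1n}=0$, we have
\begin{equation}\label{one}
w_{1n}=2B_{1n}^2\leq\|B\|^2\leq\|A_1\|^2 .
\end{equation}

Now vary the $\lambda_i$, keeping $A_2,\dots,A_m$ fixed. The $(i,j)$ entry of $[A_1,A_s]$ is $(\lambda_i-\lambda_j)(A_s)_{ij}$, so
\[
F=2\sum_{i<j}w_{ij}(\lambda_i-\lambda_j)^2+{\rm const},\qquad S=\sum_i\lambda_i^2+{\rm const}.
\]
The function $F-\kappa S^2$ attains its maximum, zero, at our tuple. Its derivative in $\lambda_i$ therefore vanishes there:
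\begin{equation}\label{lag}
\kappa\lambda_i=\sum_{j\neq i}w_{ij}(\lambda_i-\lambda_j).
\end{equation}
Here $\lambda_1>\lambda_n$. Otherwise \eqref{lag} would give $A_1=0$, and then every $A_r$ would vanish by Proposition~\ref{norm}(1). Subtract the equation for $i=n$ from the one for $i=1$, and divide by $\lambda_1-\lambda_n$:
\begin{equation}\label{key}
\kappa=2w_{1n}+\sum_{1<j<n}\Big(\frac{\lambda_1-\lambda_j}{\lambda_1-\lambda_n}\,w_{1j}+\frac{\lambda_j-\lambda_n}{\lambda_1-\lambda_n}\,w_{jn}\Big)\leq w_{1n}+\sum_{i<j}w_{ij}.
\end{equation}
The inequality holds because both fractions are at most $1$. By \eqref{all} and \eqref{one}, the right-hand side is at most $1$. This proves Theorem~\ref{main}. \qed

\begin{remark}
For $n=3$, the case treated in~\cite{cl}, the final estimate reads
\[
\kappa\leq w_{13}+(w_{12}+w_{13}+w_{23})\leq\|A_1\|^2+(1-\|A_1\|^2)=1 .
\]
\end{remark}

\section{The equality cases}\label{eq}

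The following description was obtained in~\cite{cl} for $n=3$ and in~\cite{gt} for all $n$. We write $E_{ij}$ for the matrix units.

\begin{theorem}\label{equality}
Equality holds in \eqref{ineq} if and only if, for some $\mu\geq0$, an element of $G$ takes the tuple to
\[
A_1=\mu(E_{11}-E_{22}),\qquad A_2=\mu(E_{12}+E_{21}),\qquad A_r=0\quad(r>2).
\]
\end{theorem}

{\bf Proof.} The displayed tuple has $S=4\mu^2$ and $F=16\mu^4$, so it gives equality, and $\kappa=1$.

Conversely, take a nonzero tuple giving equality, and scale it so that $S=1$. It is a maximum point of $F$ on this sphere. Hence, however we normalize it by Proposition~\ref{norm}, equality holds throughout \eqref{all}, \eqref{one} and \eqref{key}.

Equality in \eqref{one} shows that $B$ is a unit combination of largest norm and a nonzero multiple of $E_{1n}+E_{n1}$. We may therefore normalize again, starting from $B$ in the proof of Proposition~\ref{norm}. This gives $A_1=\mu(E_{11}-E_{nn})$ with $\mu>0$.

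All the fractions in \eqref{key} now equal $\frac12$, so equality there forces $w_{ij}=0$ unless $\{i,j\}=\{1,n\}$. Equality in \eqref{all} says that $A_2,\dots,A_m$ have zero diagonal. Thus $A_s=t_s(E_{1n}+E_{n1})$ for $s\geq2$, and equality in \eqref{one} gives $\sum_{s\geq 2}t_s^2=\mu^2$. An orthogonal change of $A_2,\dots,A_m$ makes $t_2=\mu$ and $t_s=0$ for $s>2$. It remains to exchange the second and the $n$-th basis vectors of $\R^n$. \qed

\end{document}
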